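# Simulating noisy photonic devices at the cost of ideal ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** An output probability of $n$ ideal photons is a squared permanent and costs about $2^n$ operations. With photon loss, partial distinguishability or threshold detectors, general methods cost about $4^n$, and averages over noisy state vectors can need exponentially many samples. We remove this overhead by coherently recombining the trajectories of the noisy gates approach. For pure single photons with arbitrary overlaps and losses, we obtain any detection probability to relative error $\epsilon$ in $O(2^n n^2\log n/\epsilon^2)$ operations and polynomial memory. Heralded and post-selected events cost only a polynomial factor more, however rare they are. For mixed photons the cost is $2.43^n$ at rank two and $3.06^n$ at any rank. When the losses act at the sources, a pattern of $k$ detected photons costs $4^k\,\mathrm{poly}(n)$. No expansion in the noise strength is made. We apply the method to gate-based, measurement-based and variational circuits.

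## I. Introduction

Linear optical quantum computers rely on heralding and post-selection. Their figures of merit are therefore ratios of small probabilities, and a classical simulation has to reproduce these probabilities with small *relative* error.

Vischi *et al.* [1] brought the noisy gates approach [2] to dual-rail optics. They replace each optical element by a random one, so that state vectors are evolved instead of a density matrix. Their gates are perturbative, and their variational study is restricted to error probabilities $\mathrm p\le10^{-2}$. They represent distinguishability by depolarization, and they do not bound the number of samples needed. Exact treatments of loss and distinguishability are available [3–7]. The best general ones we know of sum about $4^n$ terms, against $2^n$ for the ideal permanent [8].

Here we close this gap for pure photons and narrow it for mixed ones. The table gives the exponential part of our cost at fixed relative error.

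| Sources | Losses | Quantity | Cost |
|---|---|---|---|
| Pure, any overlaps | Arbitrary | Pattern or post-selected event | $2^n$ |
| Mixed, rank two | Arbitrary | Pattern or post-selected event | $2.43^n$ |
| Mixed, any rank | Arbitrary | Pattern or post-selected event | $3.06^n$ |
| Mixed, any rank | At the sources, or uniform | Pattern of $k$ photons | $4^k$ |

The variance reduction we use comes from tensor sketching [9–11]. Our contribution is to combine it with the structure of multiphoton interference, so that the doubling of the exponent caused by noise disappears.

Sec. II introduces recombined noisy gates and Sec. III fixes the noise model. Sec. IV treats lossy elements and detection, and Sec. V treats mixed sources and strong loss. Sec. VI compares the method with earlier work, and Sec. VII gives applications. All results are analytical.

## II. The recombined noisy gates formalism

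Consider completely positive maps $\Phi_l(\rho)=\sum_aK_{la}\rho K_{la}^\dagger$, with $l=1,\dots,L$, and an operator $E\ge0$. No normalization is assumed. We want to compute

$$p=\mathrm{Tr}\big[E\,\Phi_L\circ\dots\circ\Phi_1(|\psi_0\rangle\langle\psi_0|)\big].\tag{1}$$

An *$(\epsilon,\delta)$-estimate* of $p$, for $0<\epsilon,\delta\le 1/2$, is a random number that lies within $\epsilon p$ of $p$ with probability at least $1-\delta$. Costs count arithmetic operations on complex numbers, apart from preprocessing that is polynomial in the input size.

Call a vector $z$ a *phase vector* if its entries are independent and uniform in $\{\pm1,\pm i\}$. For every matrix $M\ge0$,

$$\mathbb E[z^\dagger Mz]=\mathrm{Tr}M,\qquad \mathbb V[z^\dagger Mz]=\sum_{a\ne b}|M_{ab}|^2\le(\mathrm{Tr}M)^2.\tag{2}$$

Let $N$ be a power of two and let $H$ be the $N\times N$ Walsh–Hadamard matrix, with entries $\pm1$. We start $N$ trajectories in $\psi_0$. At step $l$ we draw independent phase vectors $z,g_1,\dots,g_N$ and update

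$$\chi_\mu=\frac1{\sqrt N}\sum_\nu H_{\mu\nu}z_\nu\psi_\nu,\qquad \psi_\mu\leftarrow\Big(\sum_ag_{\mu a}K_{la}\Big)\chi_\mu.\tag{3}$$

The second operation is a noisy gate whose average action is exactly $\Phi_l$. The first is the recombination. It is unitary on the trajectory index, so it leaves $\sum_\mu|\psi_\mu\rangle\langle\psi_\mu|$ unchanged. The output of one *run* is $X=N^{-1}\sum_\mu\langle\psi_\mu|E|\psi_\mu\rangle$, evaluated after step $L$.

To analyze it, set $E_L=E$ and $E_{l-1}=\sum_aK_{la}^\dagger E_lK_{la}\ge0$. Let $X_l=N^{-1}\sum_\mu\langle\psi_\mu|E_l|\psi_\mu\rangle$ after step $l$, so that $X_0=p$ and $X_L=X$. Condition on the first $l-1$ steps and put $w_\mu=\langle\chi_\mu|E_{l-1}|\chi_\mu\rangle$.

Unitarity gives $\sum_\mu w_\mu=NX_{l-1}$. Each $w_\mu$ is a quadratic form in the phase vector $(H_{\mu\nu}z_\nu)_\nu$. Its matrix $\langle\psi_\nu|E_{l-1}|\psi_{\nu'}\rangle/N$ is positive and has trace $X_{l-1}$. Hence Eq. (2) gives $\mathbb E[w_\mu^2]\le2X_{l-1}^2$.

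Now fix $z$ as well. The $N$ terms of $NX_l$ are independent positive quadratic forms in the $g_\mu$. By Eq. (2) they have means $w_\mu$ and variances at most $w_\mu^2$. It follows that

$$\mathbb E[X_l]=X_{l-1},\qquad \mathbb E[X_l^2]\le X_{l-1}^2+\frac1{N^2}\sum_\mu\mathbb E[w_\mu^2]\le\Big(1+\frac2N\Big)X_{l-1}^2 .$$

Iterating over $l$, we obtain the following.

**Result 1.** *For all maps $\Phi_l$ and all $E\ge0$,*

$$\mathbb E[X]=p,\qquad \mathbb E[X^2]\le(1+2/N)^Lp^2.\tag{4}$$

From now on we take $2L\le N<4L$, so that $\mathbb E[X^2]\le e\,p^2$. By Chebyshev's inequality, the mean of $\lceil8/\epsilon^2\rceil$ runs is an $(\epsilon,1/4)$-estimate. The median of $O(\log\frac1\delta)$ such means is an $(\epsilon,\delta)$-estimate. These numbers do not depend on $p$ or on the noise strength.

Eq. (3) is a chain of subsampled-Hadamard-type tensor sketches [9] applied to a purification, and Eq. (4) is the corresponding variance bound. The recombination spreads the weight of any future post-selection evenly over the trajectories, without knowing which post-selection will be made.

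## III. Noises in dual-rail optical circuits

We consider $n$ independent single photons in a circuit with $m$ guides. Each guide carries a finite number of internal modes, such as frequency or polarization. Different photons enter through disjoint sets of guides, for example through their own pair of rails.

*Photon losses* can occur in every source, element, guide and detector, with any probabilities.

*Imperfect sources* emit photon $i$ in a state $\rho_i$ of rank $r_i$. Partial distinguishability is described by the actual internal states. The depolarized dual-rail qubit of Ref. [1] has $r_i=2$.

*Detectors* ignore the internal modes. Let $t=(t_0,\dots,t_m)$, where $t_0$ is the number of lost photons and $t_j$ is the number absorbed in output $j$. If $P(t)$ is the distribution of $t$, an event has probability $p=\sum_tf(t)P(t)$, where $f(t)$ is the probability of accepting $t$. We say that the event has *width* $w$ if

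$$f(t)=[A_0(t_0)A_1(t_1)\cdots A_m(t_m)]_{11}\tag{5}$$

for $w\times w$ matrices with nonnegative entries. This covers any test that reads the detectors in order using $w$ memory states.

A fixed pattern of number-resolving or threshold detectors has width 1, also with dark counts and unmonitored outputs. Requiring one photon in each of a set of pairs of rails raises the width to 2. Requiring in addition a given parity of some of the qubits raises it to 4.

## IV. Noisy optical elements and detection

### A. Exact lossy elements

Take an element with Hamiltonian $\sum_{jk}h_{jk}(\tau)a_j^\dagger a_k$, where $\hbar=1$, and Lindblad operators $\sqrt{\gamma_j}\,a_j$. Let $\gamma=\mathrm{diag}(\gamma_j)$, and let $T$ solve $\dot T=(-ih-\gamma/2)T$ with $T(0)=1$. In terms of $|\alpha)=e^{\sum_j\alpha_ja_j^\dagger}|0\rangle$, the master equation is solved by

$$|\alpha)(\beta|\ \mapsto\ e^{\beta^\dagger(1-T^\dagger T)\alpha}\,|T\alpha)(T\beta|.\tag{6}$$

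Indeed, the Hamiltonian and anticommutator terms move $\alpha$ and $\beta$ with $T$. The jump term multiplies by $\beta^\dagger T^\dagger\gamma T\alpha$, which is the derivative of the exponent.

Eq. (6) is also obtained by sending each photon through the isometry $T\oplus(1-T^\dagger T)^{1/2}$ and discarding the second summand. This is the standard description of loss [12], and it is exact at every loss rate. For a beam splitter of angle $\theta$ and duration $\tau$ it gives

$$T=\exp\big[\tfrac i2\theta\sigma_x-\tfrac\tau2\,\mathrm{diag}(\gamma_0,\gamma_1)\big].$$

A phase shifter with loss probability $\mathrm p$ has $T=e^{i\theta}\sqrt{1-\mathrm p}$. The matrices of successive elements multiply, so from here on $T$ denotes the whole circuit, detector efficiencies included.

### B. A detection pattern

Let the photons be in pure states $\varphi_i$. Write $y_{ji}$ for the component of $T\varphi_i$ in output $j$, and put $y_{0i}=(1-T^\dagger T)^{1/2}\varphi_i$. In first quantization the output state, lost photons included, is

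$$\frac1{\sqrt{n!}}\sum_{\sigma\in S_n}\bigotimes_{l=1}^n\Big(\bigoplus_{j=0}^m y_{j\sigma(l)}\Big).$$

Let $j_1\le\dots\le j_n$ be the list in which $j$ appears $t_j$ times, and let $t!=\prod_jt_j!$. The $n!/t!$ orderings of this list are equally likely, so

$$P(t)=\frac1{t!}\Big\|\sum_{\sigma\in S_n}\bigotimes_{l=1}^ny_{j_l\sigma(l)}\Big\|^2.\tag{7}$$

Only the scalar products $\langle y_{ji}|y_{ji'}\rangle$ enter, so we may take $y_{ji}\in\mathbb C^n$.

For $x\in\{\pm1\}^n$, define $y_j(x)=\sum_ix_iy_{ji}$ and $c_x=2^{-n}\prod_ix_i$. The sum $\sum_xc_xx_{i_1}\cdots x_{i_n}$ equals one if $(i_1,\dots,i_n)$ is a permutation, and zero otherwise. This gives Glynn's identity [8] in vector form:

$$P(t)=\frac1{t!}\Big\|\sum_xc_x\bigotimes_{l=1}^ny_{j_l}(x)\Big\|^2.\tag{8}$$

Expanding this norm produces a double sum with $4^n$ terms. We avoid the expansion by reading Eq. (8) as a noisy circuit on a register with basis $|x\rangle$. Set

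$$|\psi_0\rangle=\sum_x|x\rangle,\qquad K_{la}=\sum_x[y_{j_l}(x)]_a\,|x\rangle\langle x|,\qquad E=|c\rangle\langle c|,\tag{9}$$

where $|c\rangle=\sum_xc_x|x\rangle$. The Kraus indices $a_1,\dots,a_n$ label the components of the vector in Eq. (8). Thus Eq. (1), with $L=n$, equals $t!\,P(t)$.

All the operators $K_{la}$ are diagonal in $x$. We can therefore draw the phase vectors once and process one value of $x$ at a time. For fixed $x$, the $N$ trajectories are just $N$ numbers. Step $l$ applies a fast Hadamard transform and then multiplies the $\mu$th number by

$$\sum_ix_ib_{l\mu i},\qquad b_{l\mu i}=\sum_ag_{\mu a}[y_{j_li}]_a .$$

We tabulate the $b_{l\mu i}$ and visit the $x$ in Gray code order, so that each multiplier is updated in $O(1)$ operations. Each $x$ then costs $O(nN\log N)$. At the end we need only the $N$ accumulated sums $\sum_xc_x\psi_\mu(x)$. With $N=O(n)$, Result 1 gives the following.

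**Result 2.** *For pure single photons with arbitrary overlaps and losses, an $(\epsilon,\delta)$-estimate of any $P(t)$ costs $O(2^nn^2\log n\;\epsilon^{-2}\log\frac1\delta)$ operations. Each run uses $O(n^3)$ memory.*

### C. Heralded and post-selected events

An event can contain exponentially many patterns. We treat them together by adding a second register, which builds the sorted list $j_1,\dots,j_n$ one photon at a time.

Its basis states are the vertices $v=(j,k,q)$ of a graph. Here $j\in\{0,\dots,m\}$ is the current output, $k\le n$ is the number of photons placed in it so far, and $q\le w$ is the memory state before that output is read. The initial vertex is $v_0=(0,0,1)$. Each edge $e$ has a label $j(e)$ and a weight $\omega_e\ge0$:

- the edge $(j,k,q)\to(j,k+1,q)$ has label $j$ and weight $1/(k+1)$;
- for $j'>j$, the edge $(j,k,q)\to(j',1,q')$ has label $j'$ and weight $[A_j(k)A_{j+1}(0)\cdots A_{j'-1}(0)]_{qq'}$.

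Each vertex also has a final weight $\omega_v=[A_j(k)A_{j+1}(0)\cdots A_m(0)]_{q1}$.

Consider the paths of length $n$ from $v_0$ whose labels form the sorted list of a given $t$. Edges of the first kind supply the factor $1/t!$. The sum over the memory states supplies the matrix product in Eq. (5). These paths therefore have total weight $f(t)/t!$.

Start from $\sum_x|x\rangle|v_0\rangle$. At each of the $n$ steps, use the Kraus operators below, one for each edge $e:v\to v'$ and each component $a$:

$$K_{ea}=\sqrt{\omega_e}\sum_x[y_{j(e)}(x)]_a\,|x\rangle\langle x|\otimes|v'\rangle\langle v|,\qquad E=|c\rangle\langle c|\otimes\sum_v\omega_v|v\rangle\langle v|.\tag{10}$$

Then Eq. (1) is the sum, over paths, of the path weight times the squared norm in Eq. (8). This sum is $\sum_tf(t)P(t)$.

The operators are again diagonal in $x$. The graph has $O(nmw)$ vertices and $O(nm^2w^2)$ edges. A step costs $O(N)$ per edge and $O(N\log N)$ per vertex, which yields the following.

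**Result 3.** *For pure single photons with arbitrary overlaps and losses, an $(\epsilon,\delta)$-estimate of any event of width $w$ costs $O(2^nn^3m^2w^2\log n\;\epsilon^{-2}\log\frac1\delta)$ operations and polynomial memory.*

Eq. (8) was the only property of the input that we used. The same construction therefore handles any $n$-photon state given as a sum of $R$ terms of the form $\varphi^{\otimes n}$, in a time linear in $R$.

## V. Imperfect single-photon sources and strong losses

### A. Mixed sources

Write $\rho_i=\sum_{a=1}^{r_i}|\varphi_{ia}\rangle\langle\varphi_{ia}|$. Draw $u_i$ uniformly from the sphere of radius $\sqrt{r_i}$ in $\mathbb C^{r_i}$, and perform one run of Sec. IV with $\varphi_i=\sum_au_{ia}\varphi_{ia}$. That construction does not need normalized vectors.

Let $p(u)$ be the exact value of $\sum_tf(t)P(t)$ for these vectors. By Eq. (7) it is a positive Hermitian form in each $u_i$. Since $\mathbb E[u_iu_i^\dagger]=1$, we have $\mathbb E[p(u)]=p$. If $p=0$ the output vanishes almost surely, so we assume $p>0$.

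This is a trace estimator with product probes, whose variance can be exponential [13]. We bound moments of order close to one instead, as in the analysis of importance sampling [14].

For $u$ on the sphere in $\mathbb C^r$ and $0\le s\le1$, the beta integral gives

$$\mathbb E|u_1|^{2+2s}=r^s\prod_{j=2}^r\Big(1+\frac sj\Big)^{-1}\le\kappa_r^s\,e^{s^2/3},\qquad \kappa_r=r\exp\Big(-\sum_{j=2}^r\frac1j\Big).\tag{11}$$

Here we used $\ln(1+x)\ge x-x^2/2$ and $\sum_{j\ge2}j^{-2}<2/3$. Diagonalizing $M\ge0$ and applying Minkowski's inequality, we get

$$\mathbb E[(u^\dagger Mu)^{1+s}]\le\kappa_r^s\,e^{s^2/3}\,(\mathrm{Tr}M)^{1+s}.$$

Apply this bound to $u_n$. The trace that appears is the average of $p(u)$ over $u_n$, which is still a positive form in each remaining variable. We can thus repeat the argument $n$ times.

Result 1 and Jensen's inequality also give $\mathbb E[X^{1+s}|u]\le e\,p(u)^{1+s}$. With $Y=X/p$ and $Q=\prod_i\kappa_{r_i}$, we arrive at

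$$\mathbb E[Y]=1,\qquad \mathbb E[Y^{1+s}]\le e\,Q^se^{ns^2/3}.\tag{12}$$

Put $\lambda=\ln(16e/\epsilon)$ and $B=Q\exp(2\sqrt{n\lambda/3})$, and average $\lceil32B/\epsilon^2\rceil$ independent runs. There are two cases.

If $3\lambda>n$, Eq. (12) with $s=1$ gives $\mathbb E[Y^2]\le eB$. By Chebyshev's inequality, the error exceeds $\epsilon$ with probability at most $e/32<1/4$.

If $3\lambda\le n$, we take $s=\sqrt{3\lambda/n}$ and find

$$\mathbb E[Y\mathbf 1_{Y>B}]\le B^{-s}\,\mathbb E[Y^{1+s}]\le e^{1-\lambda}=\epsilon/16 .$$

By Markov's inequality, the sample mean of $Y\mathbf 1_{Y>B}$ deviates from its expectation by $\epsilon/2$ with probability at most $1/8$. The variable $Y\mathbf 1_{Y\le B}$ has variance at most $B$, so Chebyshev's inequality gives the same bound for its sample mean.

In both cases we have an $(\epsilon,1/4)$-estimate, and we take a median as before.

**Result 4.** *For independent single photons of ranks $r_i$ and arbitrary losses, an $(\epsilon,\delta)$-estimate of any event of width $w$ costs*

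$$\Big(\prod_{i=1}^n2\kappa_{r_i}\Big)\,e^{O(\sqrt{n\log(1/\epsilon)})}\;\epsilon^{-2}\log\tfrac1\delta\tag{13}$$

*operations, times a polynomial in the input size, and uses polynomial memory.*

We have $2\kappa_1=2$ and $2\kappa_2=4/\sqrt e<2.43$. As $r$ grows, $2\kappa_r$ increases to $2e^{1-\gamma_E}<3.06$, where $\gamma_E$ is Euler's constant.

Two common mixed models cost only $2^n$.

- In the orthogonal-bad-bit model, photon $i$ is a mixture of a shared internal mode and a private one, and the circuit acts only on the paths. A phase on the private mode is then unobservable. The mixture may be replaced by a pure superposition, and Result 3 applies.
- In the model of Ref. [1], the photons have no internal modes and are mixed over the rails. For a pattern with $t_0=0$, let $y_{j,ia}$ be the amplitude of $T\varphi_{ia}$ in output $j$, and define vectors $z_{il}=(y_{j_l,ia})_a$. Then $t!\,P(t)=\|\sum_\sigma\bigotimes_iz_{i\sigma(i)}\|^2$. This has the form of Eq. (7), with sources and detectors exchanged, so Result 2 applies.

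### B. Few detected photons

When most photons are lost, we can make the cost exponential only in the number $k=n-t_0$ that are detected.

Define $y_{j,ia}$ from $\varphi_{ia}$ as in Sec. IV B. Assume that the vectors $y_{0,ia}$ of different sources are orthogonal, and that each loss probability $\ell_i=\sum_a\|y_{0,ia}\|^2$ is positive. The orthogonality holds if the losses act at the sources or are the same on all paths.

Let $j_1,\dots,j_k$ now list the detected photons only, and put $\tilde y_{j,ia}=y_{j,ia}/\sqrt{\ell_i}$. Group the permutations in Eq. (7) by the set $S$ of detected sources. Different sets give orthogonal terms. The lost photons contribute $t_0!\prod_{i\notin S}\ell_i$ after their labels are summed. Hence

$$P(t)=\frac{\prod_i\ell_i}{\prod_{j\ge1}t_j!}\sum_{|S|=k}\ \sum_{\mathbf a}\|Y_{S,\mathbf a}\|^2,\qquad Y_{S,\mathbf a}=\sum_\sigma\bigotimes_{l=1}^k\tilde y_{j_l,\sigma(l)a_{\sigma(l)}},\tag{14}$$

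where $\mathbf a=(a_i)_{i\in S}$ and $\sigma$ runs over the bijections from $\{1,\dots,k\}$ to $S$.

To avoid the sum over $S$, we adapt extensor coding [15]. Draw independent standard complex Gaussian vectors $\xi_i,\xi'_{ia}\in\mathbb C^k$ and define

$$\Psi=\frac1{k!}\sum_{i_1,a_1,\dots,i_k,a_k}\det(\xi_{i_1},\dots,\xi_{i_k})\,\det(\xi'_{i_1a_1},\dots,\xi'_{i_ka_k})\bigotimes_{l=1}^k\tilde y_{j_l,i_la_l}.\tag{15}$$

The first determinant removes terms with a repeated source. The product of the two determinants is symmetric under reordering, as bosons require. Therefore

$$\Psi=\frac1{k!}\sum_{S,\mathbf a}\det\xi_S\,\det\xi'_{S,\mathbf a}\;Y_{S,\mathbf a}.$$

Let $\Delta\in\bigwedge^k\mathbb C^D$ be the vector of maximal minors of a $k\times D$ standard complex Gaussian matrix. It satisfies $\mathbb E[\Delta\Delta^\dagger]=k!\,1$. It follows that $\mathbb E\|\Psi\|^2$ is the double sum in Eq. (14).

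We also need a fourth moment. The vectors $\Delta\otimes\Delta$ lie in the span of the $U(D)$ orbit of $(e_1\wedge\dots\wedge e_k)^{\otimes2}$. This is a highest-weight vector, so the span is irreducible. By Schur's lemma,

$$\mathbb E[(\Delta\otimes\Delta)(\Delta\otimes\Delta)^\dagger]=C\,\Pi,$$

where $\Pi$ projects onto the span. Evaluating on the highest-weight vector shows that $C$ is the fourth absolute moment of a $k\times k$ Gaussian determinant. The squared modulus of that determinant is a product of independent gamma variables of shapes $1,\dots,k$, so $C=k!\,(k+1)!$. For every $M\ge0$ we obtain

$$\mathbb E[(\Delta^\dagger M\Delta)^2]=C\,\mathrm{Tr}[(M\otimes M)\Pi]\le(k+1)\,\big(\mathbb E[\Delta^\dagger M\Delta]\big)^2.\tag{16}$$

Applying Eq. (16) first to $\xi$ and then to $\xi'$ gives $\mathbb E\|\Psi\|^4\le(k+1)^2(\mathbb E\|\Psi\|^2)^2$.

Finally, $\|\Psi\|^2$ has the form of Eq. (1) on the space $\bigwedge\mathbb C^k\otimes\bigwedge\mathbb C^k$, of dimension $4^k$. Start from $1\otimes1$ and apply $k$ steps with

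$$K_{lb}=\sum_{i,a}[\tilde y_{j_l,ia}]_b\;(\xi_i\wedge\cdot)\otimes(\xi'_{ia}\wedge\cdot).$$

Take $E$ to be the projector onto the top exterior degree, divided by $k!^2$.

Each noisy gate is a combination of the $k^2$ operators $(e_\alpha\wedge\cdot)\otimes(e_\beta\wedge\cdot)$, and so costs $O(k^24^k)$ to apply. A run with fresh $\xi,\xi'$ is unbiased, and its second moment is at most $e(k+1)^2$ times its squared mean. This proves the following.

**Result 5.** *Under the loss assumption above, for photons in arbitrary mixed states, an $(\epsilon,\delta)$-estimate of a pattern of $k$ detected photons costs $4^k\epsilon^{-2}\log\frac1\delta$ operations, times a polynomial in the input size.*

## VI. Comparison with other approaches

*Independent trajectories.* The gates of Ref. [1] reproduce loss only to leading order. For example, their lossy guide has mean amplitude $(1-2\mathrm p)^{1/4}$ instead of $(1-\mathrm p)^{1/2}$. Making the gates exact would not be enough, as the following elementary example in the spirit of Ref. [13] shows.

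Take $n$ qubits in a state $\rho$ of rank two. Unravel each one independently, by any random vector with $\mathbb E|\psi\rangle\langle\psi|=\rho$, and put $g=\rho^{-1/2}\psi$. The average of $|\langle v|g\rangle|$ over unit vectors $v$ is $\frac23\|g\|$, and $\mathbb E\|g\|^2=2$. So some $v$ has $\mathbb E|\langle v|g\rangle|\le\sqrt{8/9}$.

Now post-select every qubit along $\rho^{-1/2}v$. One trajectory returns $p\prod_i|\langle v|g_i\rangle|^2$. The square root is subadditive, so Markov's inequality shows that the mean of $N$ trajectories reaches $p/2$ with probability at most $\sqrt{2N}\,(8/9)^{n/2}$. Independent trajectories thus need $N\ge(9/8)^n/8$ to succeed half of the time. With recombination, $O(n)$ trajectories suffice.

*Exact formulas.*

- Tichy's formula for pure, partially distinguishable photons has $4^n$ terms for one pattern [3].
- Shchesnovich's formula for mixed photons sums $n!$ permanents [4].
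- The threshold-detector formula of Bulmer *et al.* sums an $n\times n$ permanent over all subsets of the clicks [5].
- The sieve of Ref. [6] covers loss and spectral mixedness together. It again has about $4^n$ terms for $n$ sources and $n$ singly occupied detectors.
- The unsymmetrized basis of Ref. [7] has dimension $m^n$.

Results 2–4 lower the base below four in each of these settings. Result 5 is polynomial for $k=O(\log n)$, whereas Eq. (14) contains $\binom nk$ sets of sources. The price is a factor $\epsilon^{-2}$, so the exact formulas remain preferable for small $n$ or very high precision.

Result 2 includes $|\mathrm{per}A|^2$ for an arbitrary complex matrix $A$. Approximating that quantity to relative error is #P-hard [16], and any improvement of the base two would carry over to it.

*Norm estimation.* Bravyi and Gosset estimate the norm of a sum of stabilizer states in a time linear in the number of terms [17]. Their idea was carried over to optics with coherent-state probes [18,19], for which Marshall and Anand report an overhead that can be exponential in the number of modes. Our overhead in Result 3 is polynomial. Polynomial variance bounds for tensor sketches are established in Refs. [9–11], and noncommuting random weights were used earlier to reduce the variance of permanent estimators [20].

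*Additive estimates and samplers.* Estimators of Gurvits type run in polynomial time but have additive error [21]. The exact sampler of Clifford and Clifford costs about $2^n$ per shot [22], and needs $1/p$ shots to see a herald of probability $p$. Polynomial-time samplers exist for very strong loss [23] and for lossy Haar-random interferometers [24,25]. Their guarantee is in total variation distance, which does not control a rare heralded event in a given circuit.

## VII. Applying the protocol

We treat the three kinds of circuit considered in Ref. [1]. Let $\mathcal A$ be the event that the heralds fire and each output qubit contains one photon, and assume $p(\mathcal A)>0$. For pure sources, each task below costs $2^n\,\mathrm{poly}(n,m,1/\epsilon)$. For mixed sources, Result 4 replaces Result 3.

### A. Resource states in the gate-based framework

Let $F$ be the fidelity of the heralded qubits with a target stabilizer state, such as a Bell, GHZ or cluster state. For an element $g$ of its stabilizer group, append ideal rotations that measure $g$. Let $\mathcal A_g$ be the event that $\mathcal A$ occurs and the outcome is $-1$. This event has width 4.

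The projector onto the target is the group average of $g$. It is also orthogonal to each projector $(1-g)/2$. Hence

$$1-F=\frac{2\,\mathbb E_g[p(\mathcal A_g)]}{p(\mathcal A)},\qquad p(\mathcal A_g)\le2\,\mathbb E_{g'}[p(\mathcal A_{g'})].\tag{17}$$

By the second relation, drawing a fresh $g$ in each run at most doubles our moment bounds. We therefore obtain the *infidelity* to relative error, however small it is.

### B. Feed-forward in the measurement-based framework

Suppose that the qubits of a heralded cluster state are measured in turn, with settings that depend on earlier outcomes. Assume that each setting is a unitary on two rails, followed by number-resolving detectors of equal efficiency.

Such settings conserve the photon number in each pair of rails. The joint probability of $\mathcal A$ and given first $k$ outcomes is therefore independent of the later settings. It is an event of width 2 in a fixed circuit.

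We sample each outcome from estimates of its two possible continuations. Relative errors of at most $\epsilon'\le1/2$ change the conditional probability by at most $\epsilon'$. Choose $\epsilon'=\epsilon/2n$ and $\delta=\epsilon/4n$ for each of the at most $2n$ estimates. This samples the post-selected computation within total variation distance $\epsilon$, with no factor $1/p(\mathcal A)$ in the cost.

### C. Variational algorithm for the max 2-cut problem

Let $\mathcal A_{ij}$ be the event that $\mathcal A$ occurs and qubits $i$ and $j$ agree. It has width 4. The expected number of uncut edges is

$$U=\sum_{\langle i,j\rangle}\frac{p(\mathcal A_{ij})}{p(\mathcal A)}.$$

All terms are nonnegative, so $U$ is obtained to relative error. The same argument applies to the expected cut.

For the square graph of Ref. [1], the energy exceeds its minimum by exactly $2U$. The optimization error studied there can thus be computed to guaranteed relative accuracy at any loss rate.

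## VIII. Conclusions and outlook

For pure single photons, we have shown that loss, partial distinguishability, realistic detectors and post-selection add only a polynomial factor to the $2^n$ cost of an ideal permanent, provided a relative error is accepted. The method keeps the state-vector character of the noisy gates approach. It has no perturbative bias and comes with a sample bound that holds for every circuit.

For general mixed sources we reach the base $3.06$, and whether the base two is attainable remains open. We have not treated squeezed sources, and we report no numerical tests. An implementation would show at which photon number the method overtakes the exact formulas in practice.
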